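\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The failure of the diameter sphere theorem\\ for reversible Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that the diameter sphere theorem of Grove and Shiohama does not
extend to reversible Finsler metrics. Every lens space of odd order, in every
odd dimension $n\geq3$, carries reversible real-analytic Finsler metrics with
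flag curvature greater than $1$ and diameter greater than $\pi/2$. These
metrics may be taken arbitrarily close to the round one. We also determine
all the spherical space forms near which this happens:\ they are the quotients
of the sphere by reducible groups of odd order. The proof combines a duality
argument with the projective invariance of the linearized flag curvature.
\end{abstract}

\subsubsection*{MSC}
53C60, 53C20

\subsubsection*{Keywords}
Reversible Finsler metric; flag curvature; diameter sphere theorem; lens
space; projective invariance.

\section{Introduction}

A Finsler metric $F$ on a manifold (always understood to be smooth and
strongly convex away from the zero section) assigns a curvature $K$ to each
flag, that is, to each tangent plane with a chosen direction in it, the pole.
For a Riemannian metric this is the sectional curvature. If $F$ is reversible,
meaning that $F(x,-y)=F(x,y)$, its distance function is symmetric, and one may
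ask which of the classical relations between curvature, distance and topology
survive. Those that depend only on the Jacobi equation along individual
geodesics generally do. For example, $K\geq1$ forces the diameter of a closed
manifold to be at most $\pi$.

The diameter sphere theorem of Grove and Shiohama \cite{GS} states that a
closed connected Riemannian manifold with $K\geq1$ and diameter greater than
$\pi/2$ is homeomorphic to a sphere. The problem considered here is whether
the same holds for reversible Finsler metrics. The quarter-pinched sphere
theorem does have a Finslerian version, proved by Dazord \cite{Daz} for
reversible metrics and extended by Rademacher \cite{Rad}. But the theorem of
Grove and Shiohama rests on Toponogov's triangle comparison, which already
fails in normed planes. Kondo, Ohta and Tanaka \cite{KOT} recovered a triangle
comparison under additional hypotheses, and Kondo \cite{Kon} used it to prove
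a Finslerian diameter sphere theorem. He assumes, among other things, that the
tangent curvature vanishes in radial directions and that certain inequalities
hold between $F^2$ and the fundamental tensor. So far as we know it has
remained undecided whether, for a reversible metric, the bounds on curvature
and diameter are enough by themselves.

We show that they are not. Let $\Gamma\subset O(n+1)$ be a non-trivial finite
group acting freely on $S^n$. Our main result, Theorem~\ref{class}, is that
$S^n/\Gamma$ carries reversible Finsler metrics with $K\geq1$ and diameter
greater than $\pi/2$, arbitrarily close to the round metric, if and only if
$\Gamma$ has odd order and is reducible on $\R^{n+1}$. The simplest
counterexample is thus the lens space $S^3/\Z_3$. The reducible space forms are
among the manifolds with $K\geq1$ and diameter exactly $\pi/2$, which are rigid
in Riemannian geometry by the work of Gromoll and Grove \cite{GG} and Wilking
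\cite{Wil}.

Two limitations should be stated. Our examples are not simply connected, and
we do not settle what happens if simple connectivity is added to the
hypotheses. Also, the proof establishes the existence of the metrics without
giving a formula for them.

The method is as follows. We look for a first-order deformation of the round
metric of $S^3$ which increases every flag curvature and lengthens finitely
many prescribed quarter circles. If there is none, the Hahn--Banach theorem
provides an identity expressing a mean of the variations of length as minus an
integral of the variation of curvature against a positive measure. (This use
of duality goes back in geometry at least to Sullivan \cite{Sul}.) Now the
linearized curvature is invariant under all linear transformations of $\R^4$,
not merely the orthogonal ones; for Riemannian deformations this is the known
projective invariance of the Calabi complex, for which see \cite{East}. The
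measure can therefore be made invariant under a non-compact group. After that
it can be analysed closely enough to show that it does not exist.

Section 2 contains the properties of the linearized curvature that we need.
The measures are introduced in Section 3, and their analysis is completed in
Section 4. In Section 5 we obtain the metrics, first on $S^3$ and then in all
dimensions. Section 6 treats groups of even order, for which the diameter bound
persists near the round metric. We finish with an example and some remarks.
Two routine curvature calculations are placed in an appendix.

Our references for Finsler geometry are \cite{BCS} and \cite{Shen}. Norms and
inner products without further qualification are Euclidean, and closeness of
metrics refers to the $C^\infty$ topology on the unit tangent bundle. Measures
are non-negative Borel measures unless we say otherwise. Identities which are
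linear in a function will be applied freely to complex-valued functions.

\section{The linearized flag curvature}

By a {\em perturbation\/} we mean a smooth function $f(x,y)$ of linearly
independent pairs $x,y\in\R^{n+1}$ such that
\[
f(c_1x,c_2y+c_3x)=c_2^2f(x,y)\qquad(c_1>0,\ c_2\neq0,\ c_3\in\R).
\]
Restriction to orthonormal pairs identifies perturbations with smooth
functions on the unit tangent bundle of $S^n$ which are even in $y$. For small
$\epsilon$,
\[
F_\epsilon=\sqrt{|y|^2+2\epsilon f(x,y)}
\]
is a reversible Finsler metric on $S^n$.

A linearly independent triple $(x,y,e)$ determines a flag at $x/|x|$, whose
pole and plane are the tangential projections of $\R y$ and $\R y+\R e$. The
flags form a compact manifold $\Fl$. The flag curvature of $F_\epsilon$ is
$1+\epsilon K_f+O(\epsilon^2)$, uniformly on $\Fl$, where $K_f$ is a smooth
function depending linearly on $f$. We write
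\[
X=y^i\frac{\partial}{\partial x^i},\qquad
D=e^i\frac{\partial}{\partial x^i},\qquad
\dot D=e^i\frac{\partial}{\partial y^i},
\]
so that $\dot DX=X\dot D+D$ and $D$ commutes with the other two operators. Set
\begin{equation}\label{Rdef}
\RR f(x,y,e)=-\half X^2\dot D^2f+XD\dot Df-D^2f.
\end{equation}
In terms of $\hat f(t,t_1,t_2)=f(x+ty+t_1e,y+t_2e)$ this is the value at the
origin of $-\half\hat f_{ttt_2t_2}+\hat f_{tt_1t_2}-\hat f_{t_1t_1}$. No inner
product is involved, so for every invertible linear map $g$, acting on all
arguments,
\begin{equation}\label{equiv}
\RR(f\circ g)=(\RR f)\circ g.
\end{equation}

\begin{lem}\label{curv}
For every perturbation $f$,
\[
\RR f(x,y,e)=\frac{|x\wedge y\wedge e|^2}{|x|^4}\,K_f.
\]
\end{lem}

\begin{proof}
The Lagrangian $\half|y|^2+\epsilon f$ is the energy of the cone over
$(S^n,F_\epsilon)$. Let $\tilde g$ be its fibre Hessian and $\tilde R$ its
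Jacobi endomorphism. By the formula for cones in the appendix,
\[
\tilde g(\tilde Re,e)
=\epsilon\,\frac{|x\wedge y\wedge e|^2}{|x|^4}\,K_f+O(\epsilon^2).
\]
In linear coordinates, on the other hand, the spray coefficients satisfy
$\langle\tilde G,e\rangle=\half\epsilon(X\dot Df-Df)+O(\epsilon^2)$. The terms
of (\ref{jacobi}) which are quadratic in the spray are $O(\epsilon^2)$, and so
\[
\tilde g(\tilde Re,e)=(2D-X\dot D)\langle\tilde G,e\rangle+O(\epsilon^2)
=\epsilon\,\RR f+O(\epsilon^2).\qedhere
\]
\end{proof}

By a {\em potential\/} we mean a smooth function $\Phi$ of independent pairs
such that $\Phi(c_1x,c_2y+c_3x)=c_1c_2\Phi(x,y)$, with $c_1,c_2,c_3$ as before.
Potentials correspond to smooth functions on the unit tangent bundle which are
odd in $y$. On a plane with area form $\omega$ a potential equals $\omega(x,y)$
times a function of $x$ homogeneous of degree $0$. It follows that $X\Phi$ is
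a perturbation, and that on the unit tangent bundle it is the derivative of
$\Phi$ along the geodesic flow. The function $\Psi=\dot D^2\Phi$ satisfies
\begin{equation}\label{Psihom}
\Psi(c_1x,c_2y+c_3x,e)=(c_1/c_2)\Psi(x,y,e).
\end{equation}

\begin{lem}\label{pot}
We have $\RR(X\Phi)=-\half X^3\Psi$. Moreover:
\begin{enumerate}
\item if $\gamma(r)$ is a great circle with unit speed, and
$\Psi(\gamma,\gamma',e)$ is a quadratic form in $\cos r$ and $\sin r$, then
$\RR(X\Phi)(\gamma,\gamma',e)=0$;
\item if $\Phi(-x,-y)=\Phi(x,y)$ then
$\int_{-\infty}^{\infty}\RR(X\Phi)(x+ty,y,e)\,dt=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula follows from (\ref{Rdef}), using $\dot DX=X\dot D+D$ and
$\dot D^2X=X\dot D^2+2D\dot D$.

For the first assertion put $(x,y)=(\gamma(r_0),\gamma'(r_0))$ and
$r=r_0+\arctan t$. By (\ref{Psihom}),
$\Psi(x+ty,y,e)=(1+t^2)\Psi(\gamma(r),\gamma'(r),e)$, which is a polynomial in
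$t$ of degree at most $2$.

Under the hypothesis of the second assertion (\ref{Psihom}) holds for negative
$c_1$ too. Hence $\Psi(x+ty,y,e)=-t^2\Psi(y+x/t,x,e)$ for all $t\neq0$. This
is $t^2$ times a function of $1/t$ which is smooth at $0$, so its second
derivative has the same limit at $+\infty$ as at $-\infty$.
\end{proof}

For linearly independent $p$ and $q$ we define
\[
\ell_f(p,q)=\int_0^{\pi/2}f(\gamma,\gamma')\,dr,\qquad
\gamma(r)=p\cos r+q\sin r.
\]

\begin{lem}\label{length}
For $c_1,c_2>0$ we have $\ell_f(c_1p,c_2q)=c_1c_2\ell_f(p,q)$. If $p,q$ are
orthonormal and $\ell_f(p,q)>0$, then the $F_\epsilon$-distance from $p$ to
$q$ exceeds $\pi/2$ for all small $\epsilon>0$.
\end{lem}

\begin{proof}
On the plane of $p$ and $q$ write $f=\omega(x,y)^2\phi(x)$, where $\omega$ is
the area form with $\omega(p,q)=1$ and $\phi$ is homogeneous of degree $-2$.
The 1-form $\phi(x)\omega(x,dx)$ descends to the circle of rays, and
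$\ell_f(p,q)$ is its integral from the ray of $p$ to that of $q$. Rescaling
$p$ and $q$ divides $\omega$ by $c_1c_2$ and multiplies $\phi$ by
$(c_1c_2)^2$, which gives the first statement.

As $\epsilon\to0$, minimal $F_\epsilon$-geodesics from $p$ to $q$ converge in
$C^1$ to $\gamma$, since this is the only minimal geodesic of the round metric.
Their round length is at least $\pi/2$, so their $F_\epsilon$-length is at
least $\pi/2+\epsilon\ell_f(p,q)+o(\epsilon)$.
\end{proof}

\section{Balanced measures and dilations}

In this section and the next $n=3$. We identify $\R^4$ with $\C^2$ and write
$x=(\xi,z)$, $y=(\eta,w)$. As coordinates of the bivector $x\wedge y$ we take
\[
L_1=\im(\bar\xi\eta),\quad L_2=\im(\bar zw),\quad
M=\xi w-\eta z,\quad \tilde M=\bar\xi w-\bar\eta z;
\]
they satisfy $|\tilde M|^2-|M|^2=4L_1L_2$. With $\T=\R/2\pi\Z$, define
$\Lambda_f$ on $\T^2$ by
\[
\Lambda_f(\alpha,\beta)=\ell_f\big((e^{i\alpha},0),(0,e^{i\beta})\big).
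\]
We call a finite measure $\lambda$ on $\T^2$ {\em balanced\/} if there is a
finite measure $\nu$ on $\Fl$ such that
\begin{equation}\label{bal}
\int\Lambda_f\,d\lambda+\int K_f\,d\nu=0
\quad\mbox{for every perturbation $f$.}
\end{equation}
The perturbation equal to $\half$ on the unit tangent bundle, which is a change
of scale, has $K_f=-1$ and $\Lambda_f=\pi/4$. So necessarily
\begin{equation}\label{mass}
\nu(\Fl)=\frac{\pi}{4}\lambda(\T^2).
\end{equation}
From now until the end of Section 4, $\lambda$ is a fixed balanced measure.

On the open set $U=\{\xi z\neq0\}$ of $S^3$ we use the coordinates
$\alpha=\arg\xi$, $\beta=\arg z$ and $s=\log|z/\xi|$. The vector $y$ at $x$
projects to the tangent vector with components
\[
Y=(a,b,u)=\left(\im\frac{\eta}{\xi},\ \im\frac{w}{z},\
\re\Big(\frac{w}{z}-\frac{\eta}{\xi}\Big)\right),
\]
and we denote the components obtained in the same way from $e$ by $E$. The
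space of flags over $U$ is thus $\T^2\times\Fl_0\times\R$, where $\Fl_0$
consists of the pairs formed by a line in $\R^3$ and a plane containing it,
and the last coordinate is $s$. On this space we set
\[
\kappa_f=\frac{\RR f(x,y,e)}{|\xi z|\,|Y\wedge E|^2}.
\]
By Lemma~\ref{curv}, $K_f=\varpi\kappa_f$ for a positive smooth function
$\varpi$ which does not depend on $f$. The dilations
\[
g_\sigma(\xi,z)=(e^{-\sigma/2}\xi,e^{\sigma/2}z)
\]
preserve $|\xi z|$, $Y$ and $E$, and act on flags over $U$ by translating $s$.
By (\ref{equiv}), $\kappa_{f\circ g_\sigma}=\kappa_f\circ g_\sigma$.

\begin{lem}\label{inv}
There is a finite measure $\mu$ on $\T^2\times\Fl_0$ such that, for every
perturbation $f$, the function $\kappa_f$ is integrable with respect to
$d\mu\,ds$ and
\begin{equation}\label{balinv}
\int\Lambda_f\,d\lambda+\iint\kappa_f\,d\mu\,ds=0.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{length}, $\Lambda_{f\circ g_\sigma}=\Lambda_f$. By
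Lemma~\ref{curv}, $K_{f\circ g_\sigma}=c_\sigma\cdot(K_f\circ g_\sigma)$,
where for an orthonormal triple
\[
c_\sigma=\frac{|g_\sigma x\wedge g_\sigma y\wedge g_\sigma e|^2}
{|g_\sigma x|^4}.
\]
So the set of measures $\nu$ satisfying (\ref{bal}) is preserved by the
commuting continuous affine maps $\nu\mapsto(g_\sigma)_*(c_\sigma\nu)$. This
set is non-empty and convex, and it is weak-$*$ compact by (\ref{mass}). The
Markov--Kakutani theorem provides a common fixed point $\nu$.

The set of flags over the circle $z=0$ is invariant under $g_\sigma$. On it
$|g_\sigma x|^{-4}=e^{2\sigma}$, while the singular values of $g_\sigma$ on
trivectors are $e^{\pm\sigma/2}$. Hence $c_\sigma\geq e^\sigma>1$ there for
$\sigma>0$, and this set must have $\nu$-measure zero. The same argument with
$\sigma<0$ applies over $\xi=0$. So $\nu$ is carried by the flags over $U$.
There $c_\sigma\cdot(\varpi\circ g_\sigma)=\varpi$, which means that the
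locally finite measure $\varpi\nu$ is invariant under translation of $s$. It
therefore has the form $d\mu\,ds$.
\end{proof}

Suppose that $h$ is a smooth even function on $\R^3-\{0\}$, homogeneous of
degree $2$, with $h(0,0,1)=0$. Then $f=|\xi z|h(Y)$ is defined over $U$ and is
invariant under dilations, so that $\kappa_f$ is independent of $s$. We claim
that
\begin{equation}\label{homog}
\int\kappa_f\,d\mu=0.
\end{equation}
Indeed, let $\chi(s)$ be smooth, with compact support and integral $1$. Then
$\chi f$ is a perturbation with $\Lambda_{\chi f}=0$. Since
$\int(\chi f)\circ g_\sigma\,d\sigma=f$ we have
$\int\kappa_{\chi f}\,ds=\kappa_f$, and (\ref{homog}) follows from
(\ref{balinv}).

\begin{lem}\label{support}
The measure $\mu$ is carried by the flags whose plane contains $(0,0,1)$ and
whose pole satisfies $ab=0$.
\end{lem}

\begin{proof}
For $h=b^2$ the perturbation is Riemannian, and
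\begin{equation}\label{bsq}
\kappa_f=-\frac{\big((d\alpha\wedge d\beta)(Y,E)\big)^2}{|Y\wedge E|^2}
\end{equation}
(see the appendix). With (\ref{homog}) this shows that the plane contains
$(0,0,1)$ for $\mu$-almost every flag.

For such a flag with $(a,b)\neq(0,0)$ we may take $e=(0,z)$, so that
$E=(0,0,1)$. On passing from $(x,y)$ to $(x+ty+t_1e,y+t_2e)$ the coordinate
$L_1$ is then unchanged, and $L_2$ is multiplied by $1+t_1-tt_2$. For $h=ab$,
that is for $f=L_1L_2/|\xi z|$, we obtain
\[
\hat f(t,t_1,t_2)=f(x,y)\,
\frac{1+t_1-tt_2}{|1+t\eta/\xi|\,|1+t_1+tw/z|}.
\]
Thus $\RR f=f$, and $\kappa_f=ab/(a^2+b^2)$.

We now approximate $|ab|$. Let $\psi$ be a smooth function on $\R$ which
vanishes near $0$ and agrees with the sign function outside $[-1,1]$, and let
$f_\delta$ correspond to
\[
h_\delta=ab\,\psi\left(\frac{ab}{\delta|Y|^2}\right).
\]
At a flag with $ab=0$, including those with $a=b=0$, the function $h_\delta$
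vanishes near the pole, and so $\kappa_{f_\delta}=0$. At the other flags under
consideration $\kappa_{f_\delta}\to|ab|/(a^2+b^2)$ as $\delta\to0$.

To obtain a uniform bound, normalize by $\xi=z=1$, $\re\eta=0$ and $|Y|=1$.
The behaviour of $L_1$ and $L_2$ just noted shows that
\[
\hat f_\delta=ab\,h_1\,\psi(ab\,h_2/\delta),
\]
where $h_1,h_2$ are positive smooth functions of $Y$ and of $(t,t_1,t_2)$ near
the origin, independent of $\delta$. Each function $v^m\psi^{(m)}(v)$ is
bounded, so $|\RR f_\delta|\leq C|ab|$ with $C$ independent of $\delta$ and $Y$.
Hence $|\kappa_{f_\delta}|\leq C$ almost everywhere. By (\ref{homog}) and
dominated convergence the integral of $|ab|/(a^2+b^2)$ over $\{ab\neq0\}$ is
zero.
\end{proof}

The remaining flags fall into three classes. We call them {\em radial\/} if
$a=b=0$, {\em of the first kind\/} if $a=0\neq b$, and {\em of the second
kind\/} if $b=0\neq a$. The radial flags have their poles along the quarter
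circles used to define $\Lambda_f$. The others are tangent to the great
two-spheres on which $\alpha$, respectively $\beta$, is constant modulo $\pi$.

\section{The Fourier coefficients of a balanced measure}

Each flag of the first kind is represented by exactly one triple
\[
x=\big(e^{i\alpha},(t-iL)e^{i\theta}\big),\quad
y=(0,e^{i\theta}),\quad e=(0,ie^{i\theta})\qquad(L>0).
\]
So we are looking at lines in the $z$-plane, with direction $\theta$, distance
$L$ from the origin and arc length $t$. Put $v=t/L$. Then $(\alpha,\theta,v)$
are coordinates on this part of $\T^2\times\Fl_0$, and when they are fixed
$ds=dL/L$. Moreover $|Y\wedge E|=|z|^{-2}$, so that $\kappa_f=|z|^3\RR f$. The
contribution of the flags of the first kind to (\ref{balinv}) is therefore
\begin{equation}\label{first}
\iint\RR f\;L^2\,dL\,dm(\alpha,\theta,v),\qquad dm=(1+v^2)^{3/2}d\mu.
\end{equation}
For integers $j,k$ let $m_{jk}$ be the image of the complex measure
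$e^{i(j\alpha+k\theta)}m$ on the $v$-axis. Note that $|m_{jk}|\leq m_{00}$,
and that
\begin{equation}\label{finite}
\int(1+v^2)^{-3/2}dm_{00}<\infty.
\end{equation}

\begin{lem}\label{test}
Put $\zeta=(v+i)/(v-i)$. If $j\equiv k$ modulo $2$, and $l$ is an integer with
$k+2l\neq\pm1$, then
\[
\int\frac{d^3\zeta^l}{dv^3}\,dm_{jk}=0.
\]
\end{lem}

\begin{proof}
Let $A,B$ be the integers with $A-B=j$ and $A+B=k+2l$. Take smooth functions
$\chi,\chi_0$ with compact support in $(0,\infty)$ such that
$\int\chi(L)\,dL/L=1$ and $\chi_0(1)=1$. For $L_2>0$ set
\[
\Phi=|M|\,\chi\Big(\frac{L_2}{|M|}\Big)\,
\chi_0\Big(\frac{|\tilde M|}{|M|}\Big)
\Big(\frac{M}{|M|}\Big)^{A}\Big(\frac{\tilde M}{|\tilde M|}\Big)^{B}
\Big(\frac{\bar z}{z}\Big)^{l},
\]
interpreted as zero if $M\tilde M=0$, and extend $\Phi$ so as to be odd in $y$.
Where $\Phi\neq0$ the quantities $|L_2|$, $|M|$ and $|\tilde M|$ are
comparable, and $|L_1|\leq C|M|$ because $4L_1L_2=|\tilde M|^2-|M|^2$. So all
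three are comparable with $|x\wedge y|$. It follows that $\Phi$ is a smooth
potential which vanishes near $L_2=0$. For $f=X\Phi$, therefore, only the
flags of the first kind contribute to (\ref{balinv}).

Dilations preserve $M$, $\tilde M$ and $\bar z/z$, and multiply $L_2$ by
$e^\sigma$. As in the proof of (\ref{homog}), integrating $\kappa_f$ with
respect to $s$ amounts to replacing $\chi$ by $1$. After this replacement we
have, for $x=(e^{i\alpha},z)$ and $y=(0,|w|e^{i\theta})$,
\[
\Phi=|w|\,e^{ij\alpha}e^{i(k+2l)\theta}(\bar z/z)^l.
\]
At $|w|=1$ the operator $\dot D^2$ acts on this as
$\partial^2/\partial\theta^2+1$, with $z$ held fixed. Since
$\bar z/z=e^{-2i\theta}\zeta$, we find that
$\Psi=(1-(k+2l)^2)e^{i(j\alpha+k\theta)}\zeta^l$. Finally
$X=L^{-1}\partial/\partial v$, so by Lemma~\ref{pot}
\[
\int\kappa_f\,ds=-\half\big(1-(k+2l)^2\big)(1+v^2)^{3/2}
e^{i(j\alpha+k\theta)}\frac{d^3\zeta^l}{dv^3}.
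\]
Integration with respect to $\mu$ gives the result.
\end{proof}

When $k$ is odd there are two values of $l$ about which this lemma says
nothing. The positivity of $m$ makes up for them.

\begin{lem}\label{const}
If $j$ and $k$ are odd then $m_{jk}$ is a constant multiple of $dv$.
\end{lem}

\begin{proof}
A smooth function $\varphi(v)$ of compact support is a smooth function of
$\zeta$ on the unit circle. Thus $\varphi=\sum\varphi_l\zeta^l$, with rapidly
decreasing coefficients
\[
\varphi_l=\frac1\pi\int\frac{\varphi\,\zeta^{-l}}{1+v^2}\,dv.
\]
We have $|(\zeta^l)'''|\leq C|l|^3(1+v^2)^{-2}$, so by (\ref{finite}) we may
calculate $\int\varphi'''\,dm_{jk}$ term by term.

For $j=k=0$ every term vanishes by Lemma~\ref{test}. So $m_{00}$ has a density
which is a polynomial of degree at most $2$. The degree is at most $1$ by
(\ref{finite}), and the density is non-negative, so it is constant.
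Consequently every $m_{jk}$ has a bounded density $W_{jk}$.

Now let $j,k$ be odd, and put $l_\pm=(\pm1-k)/2$. The same calculation shows
that there are constants $c_\pm$ such that, as distributions,
\[
W_{jk}'''=\frac{c_+\zeta^{-l_+}+c_-\zeta^{-l_-}}{1+v^2}.
\]
In particular $W_{jk}$ is smooth, and as $v\to+\infty$
\[
W_{jk}'''=\frac{c_++c_-}{v^2}-\frac{2i(l_+c_++l_-c_-)}{v^3}+O(v^{-4}).
\]
On integrating three times we see that $W_{jk}$ is the sum of a polynomial and
\[
-(c_++c_-)\,v\log v-i(l_+c_++l_-c_-)\log v+O(v^{-1}).
\]
As $W_{jk}$ is bounded, both logarithmic terms must be absent. Since
$l_+\neq l_-$ this forces $c_+=c_-=0$. So $W_{jk}$ is a bounded polynomial.
\end{proof}

We say that a potential has {\em type\/} $(j,k)$ if it is multiplied by
$e^{i(j\alpha+k\beta)}$ when $\mathrm{diag}(e^{i\alpha},e^{i\beta})$ is applied
to both of its arguments.

\begin{cor}\label{nonradial}
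If $\Phi$ has type $(j,k)$ with $j$ and $k$ odd, then for $f=X\Phi$ the flags
of the first and second kinds contribute nothing to (\ref{balinv}).
\end{cor}

\begin{proof}
By Lemma~\ref{const} the expression (\ref{first}) is a constant multiple of
\[
\int_0^\infty\int_{-\infty}^\infty\RR f\big|_{\alpha=\theta=0}\;dt\,L\,dL,
\]
which converges absolutely because $|\RR f|\leq C(1+t^2+L^2)^{-2}$. Since
$j+k$ is even, $\Phi(-x,-y)=\Phi(x,y)$, and the inner integral vanishes by
Lemma~\ref{pot}. For the flags of the second kind interchange the two factors
of $\C^2$ throughout.
\end{proof}

It remains to choose $\Phi$ so that the radial flags contribute nothing either.

\begin{lem}\label{radial}
For all odd $j$ and $k$ there is a potential $\Phi$ of type $(j,k)$ such that
$K_{X\Phi}$ vanishes on the radial flags and
$\Lambda_{X\Phi}=-2e^{i(j\alpha+k\beta)}$.
\end{lem}

\begin{proof}
We work on the unit tangent bundle. Put $N=\xi w+\eta z$ and
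\[
\Theta=M^A\tilde M^B,\qquad A=\half(j+k)-1,\quad B=\half(k-j),
\]
where a negative power now stands for the corresponding positive power of the
complex conjugate. Since $A+B=k-1$ is even, $\Theta N$ is odd in $y$; it has
type $(j,k)$. We shall take
\[
\Phi=\Theta N\big(1-\half Q(L_1,L_2)\big)
\]
for a suitable quadratic form $Q$.

In view of the type it is enough to consider $\gamma(r)=(\cos r,\sin r)$.
Along it $M=\tilde M=1$, $L_1=L_2=0$ and $N=\cos2r$. So $\Phi$ goes from $1$ to
$-1$ as $r$ goes from $0$ to $\pi/2$, which gives the value of
$\Lambda_{X\Phi}$.

A unit vector orthogonal to the plane of $\gamma$ has the form $e=(ie_1,ie_2)$
with $e_1,e_2$ real. At $x=\gamma$, $y=\gamma'\cos\phi+e\sin\phi$ we have
\begin{align*}
M&=\cos\phi+i(e_2\cos r-e_1\sin r)\sin\phi,& L_1&=e_1\cos r\sin\phi,\\
\tilde M&=\cos\phi+i(e_2\cos r+e_1\sin r)\sin\phi,& L_2&=e_2\sin r\sin\phi,\\
N&=\cos2r\cos\phi+i(e_2\cos r+e_1\sin r)\sin\phi.
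\end{align*}
Now $\Psi(\gamma,\gamma',e)$ is the value of $\Phi_{\phi\phi}+\Phi$ at
$\phi=0$, and $N_{\phi\phi}+N=0$. Therefore
\[
\Psi=2\Theta_\phi N_\phi
+\cos2r\,\big(\Theta_{\phi\phi}-Q(e_1\cos r,e_2\sin r)\big).
\]
The first term is a quadratic form in $\cos r$ and $\sin r$. Also
\[
\Theta_{\phi\phi}=A_0+A_1e_1^2\sin^2r+A_2e_1e_2\sin r\cos r+A_3e_2^2\cos^2r
\]
with constants $A_i$ depending only on $j$ and $k$. If we choose
$Q=-A_1L_1^2+A_2L_1L_2-A_3L_2^2$, the factor multiplying $\cos2r$ becomes
$A_0+A_1e_1^2+A_3e_2^2$, which is independent of $r$. Lemma~\ref{pot} completes
the proof.
\end{proof}

Substituting this potential in (\ref{balinv}) and using
Corollary~\ref{nonradial}, we arrive at the result for which these two sections
were designed.

\begin{prop}\label{fourier}
If $\lambda$ is balanced then $\int e^{i(j\alpha+k\beta)}d\lambda=0$ whenever
$j$ and $k$ are both odd.
\end{prop}

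\section{Metrics of large diameter}

\begin{prop}\label{three}
Let $P_1,P_2$ be non-empty finite subsets of $\T$ with
$P_i\cap(P_i+\pi)=\emptyset$. There is a real perturbation $f$ on $\C^2$ such
that $K_f>0$ on $\Fl$ and $\Lambda_f>0$ on $P_1\times P_2$.
\end{prop}

\begin{proof}
The pairs $(K_f,\Lambda_f)$ form a linear subspace of the space of continuous
functions on the disjoint union of $\Fl$ and $P_1\times P_2$. Suppose that it
misses the open cone of positive functions. By the theorems of Hahn--Banach and
Riesz there are then finite measures $\nu$ on $\Fl$ and $\lambda$ on
$P_1\times P_2$, not both zero, satisfying (\ref{bal}). By (\ref{mass}),
$\lambda\neq0$.

Let $\lambda_1,\lambda_2,\lambda_3$ be the translates of $\lambda$ by
$(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$. The $(j,k)$ Fourier coefficient of
$\lambda-\lambda_1-\lambda_2+\lambda_3$ is $(1-(-1)^j)(1-(-1)^k)$ times that
of $\lambda$, and so vanishes for all $j,k$ by Proposition~\ref{fourier}. But
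the four measures have disjoint supports, so this combination cannot be zero.
\end{proof}

To pass to higher dimensions we average over linear maps, much as in Crofton's
formula.

\begin{lem}\label{average}
Let $f$ be a perturbation on $\C^2$ with $K_f>0$. Let $\phi\geq0$ be a smooth
function of compact support and integral $1$ on the space of real linear maps
$T:\R^{n+1}\to\C^2$. Then
\[
\tilde f(x,y)=\int f(Tx,Ty)\phi(T)\,dT
\]
is a perturbation on $\R^{n+1}$, with $K_{\tilde f}>0$ and
$\ell_{\tilde f}(p,q)=\int\ell_f(Tp,Tq)\phi(T)\,dT$.
\end{lem}

\begin{proof}
The integrand is defined for almost all $T$, and is bounded since
$|f(x,y)|\leq C|y|^2$. The homogeneity of $\tilde f$ and the formula for
$\ell_{\tilde f}$ follow at once. The substitution $T\mapsto Tg^{-1}$ shows
that $\tilde f(gx,gy)$ is smooth in $g\in GL(n+1,\R)$. This group is
transitive on independent pairs, so $\tilde f$ is smooth.

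We have to justify differentiation under the integral. In $\R^4\times\R^4$ put
$\vartheta=|x\wedge y|/(|x||y|)$. The function $f$ depends smoothly on $x/|x|$
and on the non-zero component of $y$ orthogonal to $x$, and is homogeneous of
degree $2$ in the latter. Hence
\[
|\partial_x^i\partial_y^jf|\leq C|x|^{-i}|y|^{2-j}\vartheta^{2-i-j}.
\]
For $i,j\leq2$ this is locally integrable, because $|x|^{-2}$ is locally
integrable on $\R^4$ and $\vartheta^{-2}$ is integrable on $S^3\times S^3$.
The set $x\wedge y=0$ has codimension $3$, so almost every line in each
coordinate direction avoids it. These derivatives are therefore also the
distributional derivatives of $f$ on $\R^4\times\R^4$.

Now let $x,y,e\in\R^{n+1}$ be independent. The image of $\phi\,dT$ under
$T\mapsto(Tx,Ty,Te)$ has a smooth density of compact support. By (\ref{Rdef})
and the chain rule for distributions,
\[
\RR\tilde f(x,y,e)=\int\RR f(Tx,Ty,Te)\phi(T)\,dT.
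\]
By Lemma~\ref{curv}, $\RR f(Tx,Ty,Te)>0$ for almost all $T$.
\end{proof}

We are now in a position to produce the counterexamples.

\begin{thm}\label{exist}
Let $\Gamma\subset O(n+1)$ be a non-trivial group of odd order which acts
freely on $S^n$ and reducibly on $\R^{n+1}$. Then every neighbourhood of the
round metric on $S^n/\Gamma$ contains reversible real-analytic Finsler metrics
with $K>1$ and diameter greater than $\pi/2$.
\end{thm}

\begin{proof}
Take a non-trivial invariant orthogonal splitting $\R^{n+1}=V_1\oplus V_2$ and
unit vectors $p\in V_1$, $q\in V_2$. An element of odd order cannot send a unit
vector to its negative. So any two distinct points of $\Gamma p$ are linearly
independent, and likewise for $\Gamma q$. For generic linear maps
$T_i:V_i\to\C$ the same is true, over $\R$, of the images. The sets
\[
P_1=\arg T_1(\Gamma p),\qquad P_2=\arg T_2(\Gamma q)
\]
then satisfy the hypothesis of Proposition~\ref{three}. Let $f$ be the
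perturbation which it supplies. By Lemma~\ref{length},
\[
\ell_f(Tp',Tq')>0\qquad(p'\in\Gamma p,\ q'\in\Gamma q)
\]
for $T=T_1\oplus T_2$, and hence for all nearby $T$. Applying
Lemma~\ref{average} with $\phi$ supported near $T_1\oplus T_2$, we obtain a
perturbation $\tilde f$ such that
\begin{equation}\label{open}
K_{\tilde f}>0,\qquad
\ell_{\tilde f}(p',q')>0\quad(p'\in\Gamma p,\ q'\in\Gamma q).
\end{equation}
These conditions are open in the $C^4$ topology, so we may assume that on the
unit tangent bundle $\tilde f$ is a polynomial in $(x,y)$ which is even in $y$.
They are also preserved by averaging over $\Gamma$, so we may assume that
$\tilde f$ is $\Gamma$-invariant.

For small $\epsilon>0$ the corresponding metric $F_\epsilon$ is reversible,
real-analytic and $\Gamma$-invariant, and has $K>1$. By (\ref{open}) and
Lemma~\ref{length} every point of $\Gamma q$ is at distance greater than
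$\pi/2$ from $p$. So the images of $p$ and $q$ in $S^n/\Gamma$ are more than
$\pi/2$ apart.
\end{proof}

\begin{cor}
In every odd dimension $n\geq3$ there is a closed reversible Finsler manifold
with $K>1$ and diameter greater than $\pi/2$ which is not homotopy equivalent
to a sphere. Its flag curvature may be taken to lie in $(1,1+\delta)$ for any
given $\delta>0$.
\end{cor}

\begin{proof}
Let the cube roots of unity act on $\C^{(n+1)/2}$ by scalar multiplication.
\end{proof}

\section{The case of even order}

The restriction on the order of $\Gamma$ is essential, as the next result
shows.

\begin{prop}\label{even}
Let $n\geq2$. Every reversible Finsler metric on $\R P^n$ which is sufficiently
close to the round metric and has $K\geq1$ has diameter at most $\pi/2$.
\end{prop}

\begin{proof}
Lift the metric $F$ to $S^n$. By multiplying $F$ by constants slightly less
than $1$, and taking a limit at the end, we may assume that $1<K<2$. Fix
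$p\in S^n$; the closeness required below is uniform in $p$. We first show that
no geodesic from $p$ to $-p$ has length in $I=[\pi,\pi+\half]$.

Use normal coordinates of the round metric centred at $-p$. Consider the
unit-speed geodesics from $p$ at a time $t\in I$, and let $u\in S^{n-1}$ be
the direction of the momentum $\partial F/\partial y$. For the round metric the
position is $(t-\pi)u$. For nearby $F$ the direction $u$ still parametrizes the
geodesics for each $t$; denote the position by $x(u,t)$. By the Gauss lemma the
momentum annihilates $d_ux$ and takes the value $1$ on $\partial x/\partial t$.
So the function $H(u,t)=\langle x(u,t),u\rangle$ satisfies
\[
x=\nabla H+Hu,\qquad d_ux=\nabla^2H+H\,\mathrm{Id},\qquad
\partial H/\partial t>0,
\]
where $\nabla$ refers to $S^{n-1}$.

The symmetric map $d_ux$ is singular exactly at conjugate points. In a parallel
frame the normal Jacobi equation is $J''+RJ=0$, where $R$ is symmetric with
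eigenvalues in $(1,2)$. By the Morse--Schoenberg comparison each geodesic has,
counting multiplicity, at least $n-1$ conjugate points in $(0,\pi)$ and at most
$n-1$ in $(0,\pi\sqrt2)$. So it has none in $I$. Since $d_ux$ is close to
$\half\mathrm{Id}$ at $t=\pi+\half$, it is positive definite for all $t\in I$.
Thus $H(\cdot,t)$ is the support function of a smooth strictly convex body,
whose boundary is parametrized injectively by $x(\cdot,t)$. These bodies
increase strictly with $t$, so $x$ is injective on $S^{n-1}\times I$.

There is therefore at most one geodesic $c$ from $p$ to $-p$ with length
$t_0\in I$. But $t\mapsto-c(t_0-t)$ would be another, so that
$c(t_0/2)=-c(t_0/2)$. This is absurd, and there is no such geodesic.

Now let $q$ be a point at which $\min\{d(p,\cdot),d(-p,\cdot)\}$ attains its
maximum $d_0$. Then $d_0$ is close to $\pi/2$ and $q$ is close to the equator,
where both distance functions are smooth, with differentials of dual norm $1$.
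By maximality the two functions are equal at $q$ and their differentials are
negative multiples of each other. As $F$ is reversible, the differentials are
exactly opposite. The minimal geodesics from $p$ to $q$ and from $q$ to $-p$
consequently form a single geodesic, of length $2d_0$. Hence $2d_0<\pi$.
\end{proof}

\begin{thm}\label{class}
Let $\Gamma\subset O(n+1)$, $n\geq2$, be a non-trivial finite group acting
freely on $S^n$. The round metric on $S^n/\Gamma$ is a limit of reversible
Finsler metrics with $K\geq1$ and diameter greater than $\pi/2$ if and only if
$\Gamma$ is reducible and of odd order.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{exist}. If the order is even then $\Gamma$ contains
an involution, which has no fixed point and so is $-\mathrm{Id}$. Then
$\R P^n$ covers $S^n/\Gamma$, and Proposition~\ref{even} applies.

Suppose finally that $\Gamma$ is irreducible. The sum of the points of an orbit
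$\Gamma q$ is a fixed vector, and hence is zero. If $\langle p,q'\rangle\leq0$
for all $q'\in\Gamma q$, it follows that $p$ is orthogonal to the span of
$\Gamma q$, which is impossible for a unit vector $p$. So the round diameter of
$S^n/\Gamma$ is less than $\pi/2$, and this remains true for nearby metrics.
\end{proof}

\section{Example}

We illustrate the argument with $S^3/\Z_3$, the group acting by scalars on
$\C^2$. Take $p=(1,0)$ and $q=(0,1)$. Their orbits are joined by nine quarter
circles, which project to three geodesics of length $\pi/2$ meeting at angles
of $2\pi/3$ at each end. By the theorem of Grove and Shiohama, no Riemannian
perturbation of the lens space with $K_f>0$ can lengthen all three.

Balanced measures do exist. Suppose that $f$ is invariant under
$O(2)\times O(2)$. Then the half circle $(\cos r,\sin r)$, $0\leq r\leq\pi$,
remains a geodesic, and the Killing field $\partial/\partial\beta$ is a Jacobi
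field along it which vanishes at both ends. First-order perturbation of the
Jacobi equation gives
\[
\Lambda_f=-\int_0^{\pi/2}K_f\big(\gamma,\gamma',(0,i)\big)\sin^2r\,dr.
\]
On averaging a general $f$ over $O(2)\times O(2)$ we see that Haar measure on
$\T^2$ is balanced. In particular one cannot increase the curvature and
lengthen all the quarter circles at once.

The nine quarter circles behave differently, because $e^{3i(\alpha+\beta)}=1$
on each of them. Proposition~\ref{fourier} with $j=k=3$ shows that they carry
no non-zero balanced measure. In this case the potential required in
Lemma~\ref{radial} can be taken to be simply
\[
\Phi=M^3\bar MN,\qquad\mbox{with}\qquad
\Psi=-4\cos2r-4(e_2^2\cos^2r-e_1^2\sin^2r)
\]
along $\gamma$. It has degree five in $y$, so it is a test function which is
not available in Riemannian geometry.

\section{Concluding remarks}

A Finslerian diameter sphere theorem needs some further hypothesis, such as
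those in \cite{Kon}. Our examples show that reversibility, analyticity,
curvature pinching and $C^\infty$-closeness to a Riemannian metric do not
suffice, even when taken together.

The method leaves open whether there are simply connected or even-dimensional
reversible counterexamples. It also gives no estimate for the excess of the
diameter over $\pi/2$. It would be interesting to know whether the theorem
becomes true for reversible metrics when $\pi/2$ is replaced by some larger
constant less than $\pi$, and whether Proposition~\ref{even} holds without the
assumption that the metric is nearly round.

\section*{Appendix:\ two curvature formulas}

A spray with geodesic equations $\ddot x^i+2G^i=0$ has Jacobi endomorphism
\begin{equation}\label{jacobi}
R^i_k=2\frac{\partial G^i}{\partial x^k}
-y^j\frac{\partial^2G^i}{\partial x^j\partial y^k}
+2G^j\frac{\partial^2G^i}{\partial y^j\partial y^k}
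-\frac{\partial G^i}{\partial y^j}\frac{\partial G^j}{\partial y^k}.
\end{equation}
For a Finsler metric $F$ with fundamental tensor $g$ the flag curvature is
defined by $g(Re,e)=K\big(F^2g(e,e)-g(y,e)^2\big)$; see \cite{Shen}.

The cone over $F$ has radial coordinate $x^0=\rho$ and energy
$\half(\dot\rho^2+\rho^2F^2)$. Away from the radial direction its spray is
given by
\[
\tilde G^0=-\half\rho F^2,\qquad \tilde G^i=G^i+Py^i,\qquad P=\dot\rho/\rho.
\]
Write $G^i_k=\partial G^i/\partial y^k$ and $y_k=g_{kj}y^j$. The last three
terms of (\ref{jacobi}) contribute the three corrections in
\begin{align*}
\tilde R^i_k&=R^i_k+P^2\delta^i_k+(2PG^i_k-F^2\delta^i_k)
-(2PG^i_k+P^2\delta^i_k-y^iy_k)\\
&=R^i_k-(F^2\delta^i_k-y^iy_k).
\end{align*}
In the same way one finds that $\tilde R^i_0$, $\tilde R^0_k$ and
$\tilde R^0_0$ vanish. So if $y'$ and $e'$ are the projections of $y$ and $e$
to the base of the cone,
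\[
\tilde g(\tilde Re,e)=\rho^2(K-1)\big(F(y')^2g(e',e')-g(y',e')^2\big).
\]
For the round sphere the coefficient of $K-1$ is
$|x\wedge y\wedge e|^2/|x|^4$. This is the formula used in Lemma~\ref{curv}.

To verify (\ref{bsq}), put $|\xi|=\cos r$ and $|z|=\sin r$. The metric which
corresponds to $f=|\xi z|b^2$ is, to first order in $\epsilon$,
\[
dr^2+\cos^2r\,d\alpha^2+\sin^2(r+\epsilon)\,d\beta^2.
\]
Its curvature operator is diagonal with respect to the coordinate planes. The
two planes containing $\partial/\partial r$ have curvature $1$, and the third
has curvature
\[
\tan r\cot(r+\epsilon)=1-\frac{\epsilon}{\sin r\cos r}+O(\epsilon^2).
\]
The round area form of the third plane is $\sin r\cos r\,d\alpha\wedge d\beta$.
Hence $\RR f=-|\xi z|\big((d\alpha\wedge d\beta)(Y,E)\big)^2$, as required.

\end{document}
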